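\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,left=2cm,right=2cm,top=3.5cm,bottom=3cm]{geometry}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\DD{\mathcal D}
\def\HH{\mathcal H}
\def\KK{\mathcal K}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\RR{\mathcal R}
\def\TT{\mathcal T}
\def\XX{\mathcal X}
\def\YY{\mathcal Y}
\def\Db{\DD^b}
\def\Dperf{\DD^{\mathrm{perf}}}
\def\Dqc{\DD_{\mathrm{qc}}}
\def\Kt{\mathrm K}
\def\Gt{\mathrm G}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ol{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Sing}{Sing}
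\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{application}[theorem]{Application}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Obstructions to semiorthogonal decompositions for surfaces]
{Obstructions to semiorthogonal decompositions for singular surfaces: supports and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which singularities can occur on a normal complex projective surface $X$ that has a Kawamata type semiorthogonal decomposition and satisfies $H^1(X,\OO_X)\ne0$ or $H^2(X,\OO_X)\ne 0$. They are exactly the sandwiched singularities. If $X$ is not ruled we classify the surfaces themselves: a decomposition exists if and only if $X$ has a birational morphism to a smooth surface.

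We then address the question of Kalck, Pavic and Shinder whether singularities of types $D$ and $E$ are compatible with such a decomposition. We exclude them on all normal Gorenstein surfaces, except possibly those with $p_g=q=0$, positive Kodaira dimension and $H^2(X,T_X)\neq0$. Singularities $D_n$ with $n\ge 9$ are excluded without exception.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Kawamata type decomposition} of a projective variety $X$ is a semiorthogonal decomposition
\begin{equation}\label{eq:dec}
\Db(X)=\langle \Db(R_1),\dots,\Db(R_m),\AA\rangle
\end{equation}
in which the $R_j$ are finite-dimensional algebras and $\AA$ consists of perfect complexes (see Definition \ref{def:KSOD}). The singularities of $X$ are then carried by the algebras. Examples are known for toric surfaces \cite{KKS}, for nodal threefolds \cite{KPS} and for certain cones \cite{KP}.

Kalck, Pavic and Shinder proved that \eqref{eq:dec} forces $\Kt_{-1}(X)=0$ \cite{KPS}. On a surface this says that global Weil divisors generate the local class groups. It puts no restriction on a surface whose only singular point has type $E_8$, since the local class group is then trivial. Nevertheless all known Gorenstein surfaces with a decomposition \eqref{eq:dec} have only $A_n$ singularities, and it is asked in the introduction of \cite{KPS} whether the types $D$ and $E$ can be ruled out. For non-Gorenstein surfaces one may ask more generally which singularities occur.

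In this paper we introduce two obstructions of a geometric nature, valid for arbitrary algebras $R_j$. The first comes from supports. Recall that a normal surface singularity is \emph{sandwiched} if it appears on a surface with a birational morphism to a smooth surface. Cyclic quotient singularities are sandwiched, and the Gorenstein sandwiched singularities are those of type $A$. Our main result is the following.

\begin{theorem}[Proposition \ref{prop:existence} and Corollary \ref{cor:main}]\label{thm:A}
Let $X$ be a normal complex projective surface with $H^1(X,\OO_X)\ne0$ or $H^2(X,\OO_X)\ne0$.
\begin{enumerate}
\item If $X$ has a Kawamata type decomposition, then all its singularities are sandwiched. Every sandwiched singularity occurs on such a surface.
\item If $X$ is not ruled, then it has a Kawamata type decomposition if and only if it has a birational morphism to a smooth projective surface.
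\end{enumerate}
\end{theorem}

After the preliminary Section \ref{sec:prelim}, we study in Section \ref{sec:support} admissible subcategories supported on a curve in a smooth irrational surface. We show that their first Chern classes lie in a lattice spanned by mutually orthogonal $(-1)$-classes (Theorem \ref{thm:lattice}). In Section \ref{sec:sandwiched} we use the algebras $R_j$ to produce such a subcategory on the minimal resolution of $X$, containing a line bundle on each exceptional curve. Expanding the exceptional curves in the $(-1)$-classes then recovers a sequence of point blow ups.

The second obstruction, explained in Section \ref{sec:monodromy}, comes from monodromy. In a smoothing of $X$ the projective $R_j$-modules split into summands, and the Weyl groups of the singular points permute these summands. This can happen only for symmetric groups. The two obstructions together give:

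\begin{theorem}[Corollary \ref{cor:DE}]\label{thm:B}
Let $X$ be a normal Gorenstein complex projective surface with a Kawamata type decomposition. Then its singularities are Du Val, and none has type $D_n$ with $n\ge9$. All of them have type $A$, unless the resolution of $X$ has $p_g=q=0$ and positive Kodaira dimension, and $H^2(X,T_X)\ne0$.
\end{theorem}

Thus we fall short of a complete answer to the question of \cite{KPS}. In the exceptional case of Theorem \ref{thm:B} our arguments do not exclude the types $D_4,\dots,D_8,E_6,E_7,E_8$, and we know no example in which they occur.

\begin{application}[Examples \ref{ex:nef} and \ref{ex:E8}]
The following surfaces have no Kawamata type decomposition, whether or not $\Kt_{-1}$ vanishes:
\begin{enumerate}
\item Singular normal surfaces with nef canonical divisor and with $H^1(\OO)\neq 0$ or $H^2(\OO)\ne0$. These include all singular normal surfaces of degree at least four in $\P^3$.
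\item Normal Gorenstein surfaces that are ruled or birational to an Enriques surface and have a point of type $D$ or $E$.
\end{enumerate}
\end{application}

Theorem \ref{thm:A} suggests a common answer for all surfaces.

\begin{question}
Are the singularities of every normal projective surface with a Kawamata type decomposition sandwiched?
\end{question}

\subsection*{Relation to other work}
Kalck and Karmazyn \cite{KK} excluded the types $D$ and $E$ for \emph{local} algebras $R_j$, using Grothendieck groups. They also found local algebras with the singularity categories of cyclic quotient singularities. Karmazyn, Kuznetsov and Shinder \cite{KKS} settled the case of toric surfaces. The obstructions of Kalck, Klapproth and Pavic \cite{KKP} concern odd dimension. The existence half of Theorem \ref{thm:A} is a direct application of Van den Bergh's tilting bundles \cite{VdB}, in the manner of Bodzenta and Bondal \cite{BB}. The new content of that theorem is the converse.

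The use of canonical forms and of $H^1(\OO)$ to bound supports goes back to Kawatani and Okawa \cite{KO}. We rely on a theorem of Pirozhkov \cite{Pir2} about subcategories supported on curves, and the passage to an anticanonical curve in Lemma \ref{lem:fibre} follows an idea of his paper \cite{Pir1}. Lin and Zhang \cite{LZ} move the centres of blow ups into general position for a different purpose. Subcategories supported on exceptional loci are also considered by Krishna \cite{Kri}, whose results we do not use. The splitting of the algebras in a smoothing was studied for cyclic quotient singularities by Kawamata \cite{Kaw} and by Tevelev and Urz\'ua \cite{TU}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We work over $\C$. Surfaces are irreducible and projective. A surface is \emph{ruled} if it is birational to the product of a curve and $\P^1$. We write $\Db(X)$ for the bounded derived category of coherent sheaves, $\Dperf(X)$ for the perfect complexes and $\Dqc(X)$ for the unbounded quasi-coherent derived category. For an algebra $R$, $\Db(R)$ is the bounded derived category of finitely generated modules. Functors between derived categories are derived. In $\langle\BB,\AA\rangle$ there are no morphisms from $\AA$ to $\BB$.

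Let $Y$ be a smooth surface. We write $\Num(Y)$ for its group of divisors modulo numerical equivalence. For $a,b\in\Db(Y)$ of rank zero, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(a,b)=-c_1(a)\cdot c_1(b).
\end{equation}

\subsection{Admissible subcategories of smooth surfaces}
A left or right admissible subcategory $\BB\subset\Db(Y)$ is saturated. Hence it is admissible in $\Db(Y)$, and in the derived category of any other smooth projective variety in which it embeds \cite{BK,BVdB}. Its \emph{support} $\Supp(\BB)$ is the union of the supports of its objects. This is a closed set, because $\BB$ has a classical generator. A decomposition of $\Supp(\BB)$ into disjoint closed subsets splits $\BB$ into completely orthogonal admissible subcategories.

We use the following three results.

\begin{theorem}[Pirozhkov {\cite[Theorem 1.1]{Pir2}}]\label{thm:pir}
Let $\BB\subset\Db(Y)$ be admissible with support $Z\ne Y$. Every one-dimensional irreducible component of $Z$ is a rational curve. If $\dim Z=1$, then $K_Y\cdot C<0$ for at least one such component $C$.
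\end{theorem}

\begin{theorem}[Belmans--Okawa--Ricolfi \cite{BOR}]\label{thm:bor}
Let $\YY\to M$ be a smooth projective morphism of varieties and let $o\in M$ be a closed point. After replacing $M$ by an \'etale neighbourhood of $o$, any semiorthogonal decomposition of $\Db(\YY_o)$ extends to an $M$-linear semiorthogonal decomposition of $\Dperf(\YY)$.
\end{theorem}

An $M$-linear decomposition induces decompositions of all fibres, and its projection functors commute with restriction to fibres.

\begin{proposition}[Addington {\cite[Proposition 2.1]{Add}}]\label{prop:add}
Let $i\colon D\to Y$ be a smooth anticanonical curve and let $\BB\subset\Db(Y)$ be admissible. Then $i^*\colon\BB\to\Db(D)$ is spherical. In particular, if $L$ is its left adjoint, then $G\mapsto\Cone(G\to i^*LG)[-1]$ is an autoequivalence of $\Db(D)$.
\end{proposition}

\subsection{Kawamata type decompositions}

\begin{definition}\label{def:KSOD}
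A Kawamata type decomposition of a normal surface $X$ is a semiorthogonal decomposition $\Db(X)=\langle\BB_1,\dots,\BB_m,\AA\rangle$ such that $\AA\subset\Dperf(X)$, and each $\BB_j$ is admissible and equivalent to $\Db(R_j)$ for a finite-dimensional algebra $R_j$. We put $\BB=\langle\BB_1,\dots,\BB_m\rangle$.
\end{definition}

If $X$ is Gorenstein, then by \cite[Lemma 2.15]{KPS} the subcategories $\AA$ and $\BB$ are admissible and
\begin{equation}\label{eq:swap}
\Db(X)=\langle\AA\otimes\omega_X,\BB\rangle .
\end{equation}
By the same lemma the two components can be exchanged in the other direction too. So for Gorenstein surfaces, existence of a decomposition in our sense is equivalent to existence in the sense of \cite[Definition 4.1]{KPS}.

\begin{lemma}\label{lem:T}
Given a Kawamata type decomposition, there is a perfect complex $T\in\BB$ such that $\Ext^i(T,T)=0$ for all $i>0$ and $\Dperf(X)=\langle\thick(T),\AA\rangle$.
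\end{lemma}

\begin{proof}
An object $F$ of $\Db(X)$ or of $\Db(R_j)$ is perfect if and only if it is homologically finite, that is, for each $G$ the groups $\Ext^i(F,G)$ vanish for almost all $i$. For $X$ this is \cite[Proposition 1.11]{Orl}, and for $R_j$ one takes $G$ simple. Let $T_j\in\BB_j$ correspond to $R_j$. Since the inclusion of $\BB_j$ has a right adjoint, $T_j$ is homologically finite in $\Db(X)$, hence perfect.

Let $F$ be perfect. Its component in $\AA$ is perfect, and so its component $F'$ in $\BB$ is perfect. The component of $F'$ in $\BB_1$ is obtained by applying a left adjoint to the inclusion. It is therefore homologically finite in $\BB_1$ and lies in $\thick(T_1)$. Removing it and continuing, we obtain
\begin{equation}\label{eq:perf}
\Dperf(X)=\langle\thick(T_1),\dots,\thick(T_m),\AA\rangle .
\end{equation}
Now take $T=\bigoplus T_j[n_j]$ with $n_1\ll n_2\ll\dots\ll n_m$.
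\end{proof}

The next statement is a consequence of the $\Kt$-theoretic method of \cite{KPS}.

\begin{proposition}\label{prop:rational}
A normal surface with a Kawamata type decomposition has rational singularities.
\end{proposition}

\begin{proof}
The group $\Kt_{-1}(\AA)$ is a direct summand of $\Kt_{-1}(\Db(X))$, which is zero \cite{Sch}. Also $\Kt_{-1}(R_j)=0$, since $R_j$ is artinian. So \eqref{eq:perf} gives $\Kt_{-1}(X)=0$, and by \cite[Proposition 3.6]{KPS}
\[
\Cl(X)/\Pic(X)\simeq\bigoplus_{p\in\Sing(X)}\Cl(\wh\OO_{X,p}).
\]
Via the first Chern class, the left side is a quotient of the cokernel of $\Kt_0(X)\to\Gt_0(X)$. This cokernel is generated by the simple $R_j$-modules. Hence each $\Cl(\wh\OO_{X,p})$ is finitely generated.

Suppose that $p$ is not rational. Let $\wh Y\to\Spec\wh\OO_{X,p}$ be a resolution. Some effective exceptional divisor $Z$ has $H^1(Z,\OO_Z)\ne0$, so $\Pic^0(Z)$ is uncountable. There is no obstruction to extending line bundles across thickenings of a curve. Hence uncountably many line bundles on $\wh Y$ have degree zero on every exceptional curve. By negative definiteness they give distinct elements of $\Cl(\wh\OO_{X,p})$, a contradiction.
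\end{proof}

\subsection{Sandwiched singularities}
A normal surface singularity is \emph{sandwiched} if it is analytically isomorphic to a point of a normal surface with a birational morphism to a smooth surface. Equivalently, it appears on the normalized blow up of a smooth germ in an ideal of finite colength. Such an ideal can be transported to a point of any smooth surface.

By a theorem of Spivakovsky \cite[Proposition II.1.11]{Spi}, the property depends only on the weighted dual graph of a resolution. Namely, a singularity is sandwiched if and only if this graph is the graph of some of the exceptional curves of a sequence of point blow ups of a smooth surface.

\section{Supports and Chern classes}\label{sec:support}

We first treat subcategories supported on one fibre of a conic bundle.

\begin{lemma}\label{lem:fibre}
Let $Y$ be the blow up of a $\P^1$-bundle over a smooth projective curve at points in distinct fibres. Let $\BB\subset\Db(Y)$ be admissible and supported on a fibre $F$. If $F$ is smooth, then $c_1(b)=0$ for all $b\in\BB$. Otherwise $F$ has a component $\ell$ such that $c_1(b)\in\Z\ell$ for all $b\in\BB$.
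\end{lemma}

\begin{proof}
Let $\lambda$ and $\rho$ denote the left and the right adjoint of the inclusion of $\BB$. We regard $c_1(b)$ as a cycle supported on $F$.

Suppose that $F$ is smooth, and let $\Sigma$ be a section. By \eqref{eq:RR},
\[
c_1(b)\cdot\Sigma=-\chi(b,\OO_\Sigma)=-\chi(b,\rho\OO_\Sigma)=c_1(b)\cdot c_1(\rho\OO_\Sigma)=0,
\]
because $F^2=0$. Hence $c_1(b)=0$.

Now let $F=\ell_1+\ell_2$, and write $c_1(b)=m_1(b)\ell_1+m_2(b)\ell_2$. A neighbourhood of $F$ has an \'etale map to the blow up of $\P^1\times\P^1$ at one point, such that $F$ is the preimage of a reducible fibre and maps isomorphically onto it. By excision \cite{TT} this map identifies the derived categories with supports on the two fibres. Since $\BB$ is saturated, we may therefore assume that $Y$ is this del Pezzo surface of degree seven.

Let $i\colon D\to Y$ be a general anticanonical curve. It meets each $\ell_j$ transversally at one point $p_j$, and $p_1\neq p_2$. For $b\in\BB$ the complex $i^*b$ is the direct sum of its parts $(i^*b)_{p_1}$ and $(i^*b)_{p_2}$. The left adjoint of $i^*|_\BB$ is $G\mapsto\lambda i_*(G(D))[-1]$. Let $\Theta$ be the autoequivalence of Proposition \ref{prop:add}.

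For $y\in D\setminus F$ we have $\lambda\OO_y=0$, so $\Theta(\OO_y)\simeq\OO_y$. The support of the Fourier--Mukai kernel of $\Theta$ is closed, and so it contains the diagonal. Thus $p_2\in\Supp\Theta(\OO_{p_2})$. The object $\Theta(\OO_{p_2})$ is indecomposable and supported in $\{p_1,p_2\}$, hence it is supported at $p_2$ alone. It follows that
\begin{equation}\label{eq:sep}
(i^*\lambda\OO_{p_2})_{p_1}=0 .
\end{equation}
The same holds with the indices exchanged.

The functor $b\mapsto\Hom(i^*b,\OO_D)$ on $\BB$ is represented by $\rho\, i_*\OO_D$. As $\BB$ is idempotent complete, its direct summand $b\mapsto\Hom((i^*b)_{p_j},\OO_D)$ is represented by an object $P_j\in\BB$. By \eqref{eq:sep},
\[
\Ext^\bullet(\OO_{p_2},P_1)=\Ext^\bullet(\lambda\OO_{p_2},P_1)=0 .
\]
So $p_2\notin\Supp(P_1)$, and $c_1(P_1)=a_1\ell_1$ for an integer $a_1$. Likewise $c_1(P_2)=a_2\ell_2$.

The alternating sum of the lengths of the cohomology sheaves of $(i^*b)_{p_j}$ is the local intersection number of $c_1(b)$ and $D$ at $p_j$, which is $m_j(b)$. Therefore
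\[
m_j(b)=-\chi(b,P_j)=a_j\,c_1(b)\cdot\ell_j\qquad(b\in\BB).
\]
Taking $j=2$ and $b=P_1$ gives $0=a_1a_2$. So one of the $a_j$ vanishes, and then $m_j(b)=0$ for all $b\in\BB$.
\end{proof}

For an arbitrary irrational surface the support may be a complicated configuration of curves. We simplify it by a deformation.

\begin{theorem}\label{thm:lattice}
Let $Y$ be a smooth irrational surface with an ample divisor $H$, and let $\BB\subset\Db(Y)$ be admissible with $\Supp(\BB)\ne Y$. There are classes $\ell_1,\dots,\ell_r\in\Num(Y)$ satisfying
\begin{equation}\label{eq:ell}
\ell_i\cdot\ell_j=-\delta_{ij},\qquad K_Y\cdot\ell_i=-1,\qquad H\cdot\ell_i>0,
\end{equation}
such that $c_1(b)\in\bigoplus\Z\ell_i$ for all $b\in\BB$. If $Y$ is not ruled, one can take for $\ell_i$ the total transforms of the exceptional curves of the blow ups leading from the minimal model to $Y$.
\end{theorem}

\begin{proof}
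Write $Y$ as an $r$-fold blow up of a surface $S$, where either $K_S$ is nef or $S$ is a $\P^1$-bundle over a curve of positive genus.

\smallskip
\noindent\emph{Step 1. A deformation.}
Let $\YY\to M$ be the universal family of $r$-fold blow ups of $S$. It is defined inductively: one starts with $S\to\Spec\C$, and replaces $\YY\to M$ by the blow up of $\YY\times_M\YY$ along the diagonal, viewed over $\YY$. The base $M$ is smooth and irreducible. A dense open subset parametrizes blow ups at $r$ distinct points, and $Y=\YY_o$ for some $o\in M$. Every line bundle on $Y$ extends to $\YY$. The groups $\Num(\YY_t)$ are all identified with $\Num(S)\oplus\Z^r$, compatibly with intersection products and canonical classes.

Replace $M$ by a connected \'etale neighbourhood of $o$, so that by Theorem \ref{thm:bor} the decomposition $\langle\BB^\perp,\BB\rangle$ extends. Let $\rho$ be the projection onto the component extending $\BB$, and let $\BB_t\subset\Db(\YY_t)$ be the fibres of this component. Shrinking $M$, we may assume that $H$ extends to a relatively ample divisor, and that a vector bundle $G$ on $\YY$ restricts to a classical generator on every fibre. Then $\Supp(\BB_t)=\Supp(\rho G)\cap\YY_t$. The open set $\YY\setminus\Supp(\rho G)$ meets $Y$, and its image in $M$ is open. Shrinking again, we have $\Supp(\BB_t)\ne\YY_t$ for all $t$.

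\smallskip
\noindent\emph{Step 2. A very general fibre.}
Suppose that $K_S$ is nef. Then $S$ contains at most countably many rational curves. Choose $t$ so that the $r$ blown up points are distinct and lie on none of them, and let $\ell_1,\dots,\ell_r\subset\YY_t$ be the exceptional curves. Any other rational curve $C\subset\YY_t$ is disjoint from the $\ell_i$ and has $K_{\YY_t}\cdot C\ge0$. Apply Theorem \ref{thm:pir} to the summands of $\BB_t$ given by the connected components of its support. We see that every one-dimensional component is one of the $\ell_i$.

Suppose that $S$ is a $\P^1$-bundle. Choose $t$ so that the points lie in distinct fibres. All rational curves on $\YY_t$ lie in fibres, so by Theorem \ref{thm:pir} the category $\BB_t$ is a direct sum of admissible subcategories, each supported on one fibre. In the $i$-th reducible fibre choose a component $\ell_i$ as in Lemma \ref{lem:fibre}.

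In both cases the $\ell_i$ are disjoint $(-1)$-curves on $\YY_t$, so their classes satisfy \eqref{eq:ell}. Moreover the first Chern classes of all objects of $\BB_t$ lie in $\bigoplus\Z\ell_i$.

\smallskip
\noindent\emph{Step 3. Specialization.}
Let $b\in\BB$. Line bundles span the numerical Grothendieck group of $Y$ over $\Q$. So there is $w\in\Kt_0(\YY)_\Q$ whose restriction to $Y$ is numerically equivalent to $b$. The projection onto $\BB$ has an adjoint and hence preserves numerical equivalence. Thus $(\rho w)|_Y$ is numerically equivalent to $b$ as well.

The numerical class of $c_1(\rho w)$ is the same on all fibres, and on $\YY_t$ it lies in $\bigoplus\Q\ell_i$. So $c_1(b)\in\bigoplus\Q\ell_i$. The coefficients are the integers $-c_1(b)\cdot\ell_i$.
\end{proof}

\section{Kawamata decompositions and sandwiched singularities}\label{sec:sandwiched}

We begin with the construction of decompositions.

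\begin{proposition}\label{prop:existence}
Let $f\colon X\to S$ be a birational morphism from a normal surface to a smooth surface. Then there is a Kawamata type decomposition $\Db(X)=\langle\Db(R),f^*\Db(S)\rangle$.
\end{proposition}

\begin{proof}
Comparing with a resolution of $X$ shows that $f_*\OO_X\simeq\OO_S$. By duality $f_*\omega_X\simeq\omega_S$. Since $S$ is smooth, $f^*$ and $f^!$ take $\Db(S)$ into $\Db(X)$, and both are fully faithful. So $\BB=\ker f_*\subset\Db(X)$ is admissible and $\Db(X)=\langle\BB,f^*\Db(S)\rangle$. It remains to identify $\BB$.

Choose an affine open set $U\subset S$ containing the finitely many points over which $f$ is not an isomorphism. By \cite[\S3.2]{VdB} there is a globally generated vector bundle $V$ on $f^{-1}(U)$, with $\OO$ as a direct summand, such that $N=V^\vee$ is a tilting bundle. In particular $f_*N$ is a sheaf. Its derived dual, twisted by $\omega_U$, is $f_*(V\otimes\omega_X)$. This is also a sheaf, because $V$ is globally generated, $R^1f_*\omega_X=0$, and the fibres have dimension at most one. Hence $f_*N$ is locally free.

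The map $f^*f_*N\to N$ is an isomorphism away from the exceptional curves, so it is injective. Its cokernel $P$ is a perfect sheaf on $X$, supported on the exceptional curves, with $f_*P=0$. Any $F\in\Dqc(X)$ with $f_*F=0$ is supported on the exceptional curves, and for such $F$
\begin{equation}\label{eq:PN}
\RHom(P,F)\simeq\RHom_{f^{-1}(U)}(N,F).
\end{equation}
Thus $P$ is a compact generator of $\ker f_*\subset\Dqc(X)$. The sheaf $V\otimes P$ is a quotient of $V\otimes N$, and $f^{-1}(U)$ has cohomological dimension at most one. So \eqref{eq:PN} shows that $\Ext^i(P,P)=0$ for $i\ne0$.

Therefore $\RHom(P,-)$ identifies $\ker f_*\subset\Dqc(X)$ with the derived category of the finite-dimensional algebra $R=\End(P)$. As $N$ is tilting, $F$ is bounded and coherent if and only if the total cohomology of \eqref{eq:PN} is finitely generated over $\OO(U)$. This ring acts through $R$, so the condition means finite total dimension. Hence $\BB\simeq\Db(R)$.
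\end{proof}

We turn to the converse. For the rest of this section $X$ is a normal surface with a Kawamata type decomposition, $T$ is as in Lemma \ref{lem:T}, and $\pi\colon Y\to X$ is the minimal resolution. By Proposition \ref{prop:rational} the functor $\pi^*$ is fully faithful on $\Dperf(X)$, and $H^i(Y,\OO_Y)=H^i(X,\OO_X)$. The exceptional curves of $\pi$ form trees of smooth rational curves.

\begin{lemma}\label{lem:Tsupport}
If $H^1(X,\OO_X)\ne0$ or $H^2(X,\OO_X)\ne0$, then $\Supp(T)\ne X$.
\end{lemma}

\begin{proof}
Put $T'=\pi^*T$, so that $\Ext^1(T',T')=\Ext^2(T',T')=0$.

Let $s\in H^0(Y,\omega_Y)$ be nonzero. By Serre duality $\Hom(T',T'\otimes\omega_Y)=0$, so multiplication by $s$ is zero on $T'$. It is an isomorphism where $s\ne0$. Hence $T'$ vanishes there.

Let $\xi\in H^1(Y,\OO_Y)$ be nonzero. The morphism $\xi\otimes\mathrm{id}\colon T'\to T'[1]$ is zero. So the extension of $\OO_Y$ by $\OO_Y$ defined by $\xi$ splits after tensoring with $T'$, and therefore after tensoring with any cohomology sheaf $\HH$ of $T'$. Taking the trace of $\xi\otimes\mathrm{id}_\HH=0$ gives $\rk(\HH)\,\xi=0$. So all $\HH$ are torsion.
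\end{proof}

\begin{lemma}\label{lem:lift}
The subcategory $\wt\BB=\{F\in\Db(Y)\mid\pi_*F\in\BB\}$ is admissible. It contains $\OO_E(-1)$ for every exceptional curve $E$ of $\pi$. Its support is contained in $\pi^{-1}(\Supp(T)\cup\Sing(X))$.
\end{lemma}

\begin{proof}
We have $\wt\BB=(\pi^*\AA)^\perp$. The embedding $\pi^*\colon\AA\to\Db(Y)$ has a right adjoint, namely $\pi_*$ followed by the projection to $\AA$. So $\wt\BB$ is admissible. It contains $\pi^*T$, and it contains $\OO_E(-1)$ because $\pi_*\OO_E(-1)=0$.

Let $y$ be a point outside the indicated set, and let $F$ be the image of $\OO_y$ under the right adjoint to the inclusion of $\wt\BB$. Then
\[
\Ext^\bullet(T,\pi_*F)=\Ext^\bullet(\pi^*T,\OO_y)=0,\qquad \Ext^\bullet(\AA,\pi_*F)=0 .
\]
By Lemma \ref{lem:T} this implies $\pi_*F=0$, so $F$ is supported on the exceptional curves. Hence $\Hom(F,F)=\Hom(F,\OO_y)=0$ and $F=0$. Consequently $\Ext^\bullet(b,\OO_y)=0$ for all $b\in\wt\BB$.
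\end{proof}

The next lemma converts the conclusion of Theorem \ref{thm:lattice} into a sequence of blow ups.

\begin{lemma}\label{lem:graph}
Let $H$ be ample on $Y$ and let $\ell_1,\dots,\ell_r\in\Num(Y)$ satisfy \eqref{eq:ell}. If all exceptional curves of $\pi$ have classes in $\bigoplus\Z\ell_i$, then the singularities of $X$ are sandwiched. Moreover, the Du Val points of $X$ have type $A$.
\end{lemma}

\begin{proof}
Number the classes so that $H\cdot\ell_1\ge\dots\ge H\cdot\ell_r$. Let $E=\sum c_i\ell_i$ be an exceptional curve. Adjunction gives $\sum c_i(c_i+1)=2$. So exactly one coefficient equals $1$ or $-2$, and the others equal $0$ or $-1$. Since $H\cdot E>0$, we must have
\begin{equation}\label{eq:prox}
E=\ell_{h(E)}-\sum_{j\in J(E)}\ell_j,\qquad h(E)<j\ \text{ for all }j\in J(E).
\end{equation}
If $E\ne E'$, then $h(E)\ne h(E')$, since otherwise $E\cdot E'<0$.

We construct successive blow ups of $\P^2$ at points $q_1,\dots,q_r$, with total exceptional classes $e_1,\dots,e_r$. We require that after $j-1$ steps, for every $E$ with $h(E)<j$, the strict transform $C_E$ of the $h(E)$-th exceptional curve has class
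\begin{equation}\label{eq:partial}
e_{h(E)}-\sum_{i\in J(E),\ i<j}e_i .
\end{equation}
Assume that this holds, and let $I_j=\{E\mid j\in J(E)\}$. For distinct $E,E'\in I_j$, comparing \eqref{eq:prox} and \eqref{eq:partial} gives
\[
C_E\cdot C_{E'}=E\cdot E'+\#\{i\ge j\mid i\in J(E)\cap J(E')\}\ge1 .
\]
The exceptional locus constructed so far is a simple normal crossing divisor whose dual graph has no cycles. It cannot contain three curves that meet pairwise, so $|I_j|\le2$. We may therefore choose $q_j$ on the curves $C_E$ with $E\in I_j$ and on no other exceptional curve. This completes the induction.

After $r$ steps the curves $C_E$ have the same intersection matrix as the curves $E$. By Spivakovsky's criterion the singularities of $X$ are sandwiched.

Finally, by \eqref{eq:prox} a $(-2)$-curve has class $\ell_a-\ell_b$. Three mutually orthogonal classes of this form involve disjoint pairs of indices, so a fourth such class is orthogonal to at least one of them. Hence the $(-2)$-curves contain no $D_4$ configuration.
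\end{proof}

\begin{theorem}\label{thm:support}
Assume that $X$ is irrational and $\Supp(T)\ne X$. Then the singularities of $X$ are sandwiched, and its Du Val points have type $A$. If $X$ is not ruled, then the morphism from $Y$ to its minimal model $S$ factors through $X$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lift} we can apply Theorem \ref{thm:lattice} to $\wt\BB$. For each exceptional curve $E$ we get $E=c_1(\OO_E(-1))\in\bigoplus\Z\ell_i$. The first assertion now follows from Lemma \ref{lem:graph}.

If $X$ is not ruled, the $\ell_i$ are orthogonal to the pullback of an ample divisor on $S$. So $Y\to S$ contracts every exceptional curve of $\pi$. Since $\pi_*\OO_Y=\OO_X$, it factors through $X$.
\end{proof}

\begin{corollary}\label{cor:main}
Theorem \ref{thm:A} holds.
\end{corollary}

\begin{proof}
Suppose that $X$ as in Theorem \ref{thm:A} has a Kawamata type decomposition. Then $Y$ has $q>0$ or $p_g>0$, so it is irrational. Lemma \ref{lem:Tsupport} and Theorem \ref{thm:support} give the necessary conditions in both parts.

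The converse in (2) is Proposition \ref{prop:existence}. For the converse in (1), realize the given sandwiched singularity on a normalized blow up of a smooth surface with $p_g>0$, and apply the same proposition.
\end{proof}

\begin{example}\label{ex:nef}
Let $X$ be a singular normal surface with $K_X$ nef and with $H^1(\OO_X)\ne0$ or $H^2(\OO_X)\ne0$. Then $X$ has no Kawamata type decomposition.

Indeed, suppose that it has one. If $Y$ were ruled over a curve of positive genus, the exceptional curves of $\pi$ would lie in fibres, and a general fibre would be $K_X$-negative. So $X$ is not ruled, and there is a birational morphism $f\colon X\to S$ to a smooth surface. Then $K_X=f^*K_S+\Delta$ with $\Delta\neq 0$ effective and exceptional. This gives $K_X\cdot\Delta=\Delta^2<0$, a contradiction.

For instance, a quintic surface with one node and a line through the node has no decomposition. The line generates the local class group, so $\Kt_{-1}$ vanishes for this surface.
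\end{example}

\section{Kawamata decompositions, monodromy and the types $D$ and $E$}\label{sec:monodromy}

When $p_g=q=0$ the complex $T$ can have full support, and we need a different argument.

\begin{theorem}\label{thm:monodromy}
Let $X$ be a surface with Du Val singularities such that
\[
H^1(X,\OO_X)=H^2(X,\OO_X)=H^2(X,T_X)=0 .
\]
If $X$ has a Kawamata type decomposition, then all its singular points have type $A$.
\end{theorem}

\begin{proof}
Let $\pi\colon Y\to X$ be the minimal resolution. Let $W$ be the product of the Weyl groups of the singular points. It acts on $\Num(Y)$ and is generated by the reflections $s_E$ in the exceptional curves $E$.

\smallskip
\noindent\emph{Step 1. The smoothing.}
We recall the standard consequences of our assumptions \cite{BW,Art,Slo}. Since $H^2(T_X)=0$, the base of the semiuniversal formal deformation of $X$ is a power series ring $\Lambda$. It is formally smooth over the product of the deformation spaces of the singular points. Since $H^2(\OO_X)=0$, this deformation comes from a flat projective family $\XX\to\Spec\Lambda$. Its geometric generic fibre $\ol X$ is smooth.

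Over a finite Galois cover $\Spec\Lambda'\to\Spec\Lambda$ with group $W$ there is a simultaneous resolution $\YY\to\XX_{\Lambda'}$, with special fibre $Y$ and geometric generic fibre $\ol X$. Line bundles on $Y$ extend to $\YY$, and this identifies $\Num(Y)_\Q$ with $\Num(\ol X)_\Q$. The absolute Galois group of the fraction field of $\Lambda$ acts on this space through $W$, by the action above. Via the Chern character, it acts on the rational numerical Grothendieck group
\[
\mathcal N=\Q\oplus\Num(\ol X)_\Q\oplus\Q
\]
of $\ol X$, trivially on the outer summands.

\smallskip
\noindent\emph{Step 2. Deforming the projection functor.}
Let $T$ be as in Lemma \ref{lem:T}. As $\Ext^2(T,T)=0$, it extends to a perfect complex $\TT$ on $\XX$, by the deformation theory and the existence theorem for complexes \cite{Lie}. The dg algebra $\RR=\RHom(\TT,\TT)$ is perfect as a complex of $\Lambda$-modules. By Nakayama's lemma it has no cohomology in positive degrees.

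On $\XX\times_\Lambda\XX$ consider
\[
\KK=\Cone\bigl(\TT^\vee\boxtimes_\RR\TT\to\OO_\Delta\bigr).
\]
Its formation commutes with base change, and the corresponding functor is
\[
\Phi(F)=\Cone\bigl(\RHom(\TT,F)\otimes_\RR\TT\to F\bigr).
\]
The bar resolution filters $\TT^\vee\boxtimes_\RR\TT$ with perfect graded pieces $(\TT^\vee\boxtimes\TT)\otimes_\Lambda\RR^{\otimes n}[n]$. Their top cohomological degrees tend to $-\infty$. So $\KK$ is bounded above and has coherent cohomology.

We claim that $\KK$ is perfect. It suffices to show that its derived fibres at closed points are bounded. These points lie in $X\times X$, so it is enough to prove that $\Phi(\OO_x)$ is perfect on $X$ for every $x\in X$. By \eqref{eq:swap} there is a triangle $b\to\OO_x\to a$ with $b\in\BB$ and $a\in\AA\otimes\omega_X$. We have $\RHom(T,a)=0$, so $\Phi(a)=a$. The object $\Phi(b)$ is right orthogonal to $T$ by construction. It is also right orthogonal to $\AA$, since $b$ and $T$ are and $\AA$ consists of compact objects. So $\Phi(b)=0$ by Lemma \ref{lem:T}. Thus $\Phi(\OO_x)\simeq a$ is perfect, which proves the claim.

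\smallskip
\noindent\emph{Step 3. A permutation representation.}
Let $\ol T$ be the restriction of $\TT$ to $\ol X$, and put $\PP=\thick(\ol T)$. By Step 2 the functor $\Phi$ preserves $\Db(\ol X)$. For $F\in\Db(\ol X)$, the fibre of $F\to\Phi(F)$ is compact and lies in the localizing subcategory generated by $\ol T$. Hence it lies in $\PP$ \cite{Nee}. So $\PP$ is admissible, and $\Phi$ is the projection onto $\PP^\perp$.

Let $P_1,\dots,P_N$ be the indecomposable summands of $\ol T$, up to isomorphism. As $\ol T$ has no positive self-extensions, their classes generate $\Kt_0(\PP)$ \cite[Theorem 2.27]{AI}. The simple modules of $\End(\ol T)$ are also modules over the dg algebra $\RHom(\ol T,\ol T)$, and they define cohomological functors of finite type on $\PP$. Since $\PP$ is saturated, these are represented by objects $S_j$ with $\chi(P_i,S_j)=\delta_{ij}$. So the classes $[P_j]$ form a basis of a subspace $\mathcal V\subset\mathcal N$.

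The Galois group fixes $\ol T$ and therefore permutes the $P_j$. We conclude that $W$ permutes the basis $[P_1],\dots,[P_N]$ of $\mathcal V$.

\smallskip
\noindent\emph{Step 4. The roots lie in $\mathcal V$.}
Let $E$ be an exceptional curve, and extend $\OO_Y(E)$ to a line bundle $L$ on $\YY$. The class $w=[L]-[L^{-1}]$ restricts to $2[\OO_E(-1)]$ on $Y$, and to the vector $(0,2E,0)\in\mathcal N$ on $\ol X$.

Pull $\KK$ back to a perfect complex on $\YY\times_{\Lambda'}\YY$, and let $w'\in\Kt_0(\YY)$ be the image of $w$ under the resulting functor. On the special fibre this functor is $\pi^*\Phi\pi_*$, which kills $\OO_E(-1)$. So $w'|_Y=0$. Euler pairings with line bundles on $\YY$ are constant in the family, and these line bundles span $\mathcal N$. Hence $w'|_{\ol X}=\Phi(w|_{\ol X})$ is numerically trivial. This means that $(0,E,0)\in\mathcal V$.

\smallskip
\noindent\emph{Step 5. Conclusion.}
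By Step 4 the group $W$ acts faithfully on $\mathcal V$, and $s_E-1$ has rank one on $\mathcal V$. A permutation matrix $s$ with $\rk(s-1)=1$ is a transposition. So $W$ embeds in the symmetric group on $N$ letters, with each $s_E$ a transposition.

A Dynkin diagram of type $D$ or $E$ contains $D_4$. It would give three distinct commuting transpositions and a fourth transposition commuting with none of them. The first three are disjoint and the fourth moves only two letters, so this is impossible.
\end{proof}

\begin{lemma}\label{lem:H2}
Let $X$ be a surface with Du Val singularities that is rational or birational to an Enriques surface. Then $H^2(X,T_X)=0$.
\end{lemma}

\beg{proof}
By Serre duality $H^2(X,T_X)$ is dual to $H^0(X_{\mathrm{reg}},\Omega^1\otimes\omega)$. Run the minimal model program $X\to X'$. The surface $X'$ is again Du Val, and the morphism is an isomorphism outside finitely many points of $X'$. Sections of a vector bundle on $X'_{\mathrm{reg}}$ extend across such points. So it is enough to prove the vanishing on $X'$. There are three cases.

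If $X'$ is fibred in rational curves, a general fibre lies in the smooth locus. The bundle $\Omega^1\otimes\omega$ restricts to $\OO(-2)\oplus\OO(-4)$ on it, and so has no sections.

If $X'$ is a del Pezzo surface, then $-K_{X'}$ is effective and $\Omega^1\otimes\omega$ embeds in $\Omega^1$. One-forms on the smooth locus of a surface with quotient singularities extend to the resolution, which here has $q=0$.

If $X'$ is an Enriques surface with Du Val points, pull back to the K3 cover. There $\omega$ is trivial, and again there are no one-forms.
\end{proof}

\begin{corollary}\label{cor:DE}
Theorem \ref{thm:B} holds.
\end{corollary}

\begin{proof}
The singularities of $X$ are rational by Proposition \ref{prop:rational} and Gorenstein by assumption, so they are Du Val. If $p_g>0$ or $q>0$, they have type $A$ by Lemma \ref{lem:Tsupport} and Theorem \ref{thm:support}. If $p_g=q=0$ and $H^2(X,T_X)=0$, they have type $A$ by Theorem \ref{thm:monodromy}. A surface with $p_g=q=0$ and Kodaira dimension at most zero is rational or birational to an Enriques surface, so Lemma \ref{lem:H2} applies to it.

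It remains to exclude $D_n$ with $n\ge9$ when $p_g=q=0$ and the Kodaira dimension is positive. Let $g\colon Y\to S$ be the morphism to the minimal model. Write $K_Y=g^*K_S+\Delta$, where $\Delta$ is effective and its support is the exceptional locus of $g$. A $(-2)$-curve $C$ not contracted by $g$ satisfies $0=g^*K_S\cdot C+\Delta\cdot C$ with both terms nonnegative. So it is disjoint from $\Delta$.

Hence a connected configuration of $(-2)$-curves is either contracted by $g$ or maps isomorphically into $S$. In the first case it is sandwiched, and so has type $A$. In the second case it spans a negative definite sublattice of $K_S^\perp\subset\Num(S)$. By Noether's formula $\Num(S)$ has rank $10-K_S^2$. As $K_S$ is nef and not numerically trivial, the Hodge index theorem bounds the rank of such a sublattice by $8$.
\end{proof}

\begin{example}\label{ex:E8}
By Corollary \ref{cor:DE}, a normal Gorenstein surface that is ruled or birational to an Enriques surface has no Kawamata type decomposition if it has a point of type $D$ or $E$. Consider for instance the del Pezzo surface
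\[
X=\{w^2=z^3+x^5y\}\subset\P(1,1,2,3).
\]
Its only singular point has type $E_8$. The local class group is trivial, so $\Kt_{-1}(X)=0$ and the obstruction of \cite{KPS} vanishes. Nevertheless $X$ has no Kawamata type decomposition, and in particular it is not derived equivalent to a finite-dimensional algebra.
\end{example}

\end{document}
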